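# The fate of geodesics in inhomogeneous expanding spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pérez, Romero, Combi and Gutiérrez excluded circular photon orbits in generalized McVittie spacetimes with a big bang, and studied massive particles in the conformal Schwarzschild metric in the Newtonian approximation. We solve both problems exactly. For every mass function, we find all scale factors that admit a circular photon orbit. We then classify the future of all timelike geodesics in the Thakurta, Sultana–Dyer and Culetu spacetimes, for any nondecreasing scale factor and any subextremal spin. Explicit integrals of the scale factor decide whether particles can escape or freeze at a comoving radius, and whether capture takes finite proper time. If the background satisfies $-\rho/3\le p\le5\rho/3$, as dust and radiation do, every free massive particle is captured, whatever its initial position and velocity. Both endpoints are sharp. In the Thakurta spacetime with a ΛCDM background, every particle freezes and its areal radius diverges.

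## 1. Introduction

McVittie's solution [1] and its generalization to a variable mass [2] are the standard models of a compact object in an expanding universe. Nolan [3] found all McVittie spacetimes with a circular photon orbit. Pérez et al. [4] argued that a big bang excludes such orbits in the generalized family too. They also integrated the Newtonian equations of motion in one member of that family, the conformal Schwarzschild metric, and found shrinking orbits.

That metric is the nonrotating case of Thakurta's rescaling of Kerr [5]. Other choices of time coordinate in the conformal factor give the Sultana–Dyer [6] and Culetu [7] black holes. The causal structure of the nonrotating models is known [8, 9]. Less is known about massive particles. Sultana and Dyer examined planetary orbits in their metric, and the adiabatic contraction of Newtonian orbits around growing masses has been used to constrain primordial and cosmologically coupled black holes [10, 11]. These approximations eventually fail if the mass grows without limit. We know of no earlier classification of the exact trajectories, even without rotation.

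Section 2 treats circular photon orbits. Section 3 derives the geodesic equations of the conformal Kerr metrics and the estimates that replace the lost constants of motion. Section 4 states and proves the classification, and Section 5 applies it to particular cosmologies. We set $G=c=1$.

## 2. Generalized McVittie spacetimes

In terms of the areal radius $R$, the metric with scale factor $a(t)$ and mass function $M(t)>0$ is [4, 12]

$$ds^2=-f^2dt^2+\left(\frac{dR}{f}-b\,dt\right)^2+R^2d\Omega^2,\tag{1}$$

where

$$f=\sqrt{1-\frac{2M}{R}},\qquad b=R\left[\frac{\dot a}{a}+\frac{\dot M}{M}\left(\frac1f-1\right)\right]=R\,\partial_t\ln\frac{a}{(1+f)^2}.\tag{2}$$

In this section a dot means $d/dt$.

### 2.1. Photon geodesics

Photons with angular momentum $L>0$ have the Hamiltonian $bfp_R+f\varepsilon$, where $\varepsilon^2=q^2+L^2/R^2$ and $q=fp_R$. Equation (2) implies $\partial_tf/f-f\partial_Rb=-fb/R$, and Hamilton's equations reduce to

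$$\dot R=fb+\frac{f^2q}{\varepsilon},\qquad \dot q=-\frac{fb}{R}q-\frac{M}{R^2}\varepsilon+\frac{f^2L^2}{R^3\varepsilon}.$$

Substituting $q=(L/R)\sinh\psi$ gives

$$\dot R=f\,(b+f\tanh\psi),\qquad \dot\psi=\frac{R-3M(t)}{R^2}.\tag{3}$$

**Theorem 1.** *Suppose that $2M(t)<R_c$ on a time interval, and put $f_c(t)=f(t,R_c)$. There is a circular photon orbit of areal radius $R_c$ on that interval if and only if*

$$a=a_0(1+f_c)^2\exp\left(-\frac1{R_c}\int f_c\tanh\psi\,dt\right),\qquad \psi=\psi_0+\int\frac{R_c-3M}{R_c^2}\,dt,\tag{4}$$

*for some constants $a_0>0$ and $\psi_0$.*

*Proof.* By (3), $R\equiv R_c$ is a solution exactly when $\psi$ has the stated form and $b=-f_c\tanh\psi$. Integrate this relation using the last expression in (2). ∎

For constant $M\ne R_c/3$ this is Nolan's family [3]. In general, (4) gives

$$\left|\ln\frac{a(t_2)}{a(t_1)}\right|<\frac{|t_2-t_1|}{R_c}+\ln4 .$$

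A circular photon orbit therefore cannot extend to a big bang, a big crunch or a big rip. This contains the exclusion in [4], and it holds however $\dot M/M$ behaves at the singularity.

## 3. Conformal Kerr spacetimes

Let $\mathbf g_K$ be the Kerr metric of mass $m$ and spin parameter $j$, with $|j|<m$, in Boyer–Lindquist coordinates $(\eta,r,\theta,\phi)$. We work in the exterior $r>r_+=m+\sqrt{m^2-j^2}$ and write

$$\Gamma=r^2+j^2,\qquad F=1-\frac{2mr}{\Gamma},\qquad \sigma=\frac{r^2+j^2\cos^2\theta}{\Gamma},\qquad dr_*=\frac{dr}{F}.$$

Since $r_+>|j|$, we have $1/2<r^2/\Gamma\le\sigma\le1$. The derivative $F'=2m(r^2-j^2)/\Gamma^2$ lies between two positive multiples of $r^{-2}$. The surface gravity is $\kappa=F'(r_+)/2$.

We consider the metrics

$$\mathbf g=a(T)^2\,\mathbf g_K,\qquad dT=d\eta+\beta(r)\,dr_*,\tag{5}$$

with one of three choices of $\beta$.

| Class | $\beta$ | Time $T$ |
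|---|---|---|
| Thakurta | $0$ | Boyer–Lindquist |
| Sultana–Dyer | $1-F$ | Kerr–Schild |
| Culetu | $\sqrt{1-F}$ | Doran [13]; Painlevé–Gullstrand if $j=0$ |

The conformal Schwarzschild metric of [4] has $\beta=j=0$.

The scale factor is smooth and nondecreasing on $[T_0,T_\infty)$, with $T_\infty\le\infty$ and $a(T_0)=1$. The cosmic time, defined by $dt=a\,dT$, is assumed to cover a half-line $[t_0,\infty)$ with $t_0>0$. We do not assume that $a$ varies slowly.

### 3.1. Geodesic equations

A timelike geodesic of $\mathbf g$ is the path in Kerr of a particle of variable mass $a$, as in Dicke's change of units [14]. Let $p_\mu=g_{\mu\nu}dx^\nu/d\tau$, and set

$$E=-p_\eta,\quad L=p_\phi,\quad u=Fp_r,\quad \mathcal E=E-\frac{jL}{\Gamma},\quad B=\frac{L}{\sin\theta}-jE\sin\theta,$$

$$K=p_\theta^2+B^2+j^2a^2\cos^2\theta,\qquad Z^2=\frac{F(a^2r^2+K)}{\Gamma}.$$

The quantity $K$ is smooth on the axis, and it is Carter's constant [15] when $a$ is constant. Future-directed motion has $\mathcal E>0$. We use the Hamiltonian

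$$\mathcal H=\frac\sigma2\left(g_K^{\mu\nu}p_\mu p_\nu+a^2\right)=\frac{u^2+Z^2-\mathcal E^2}{2F}=0.\tag{6}$$

Its parameter $s$ satisfies $d\tau=\sigma a^2ds$. From now on a dot means $d/ds$, and $a'=da/dT$.

The angular momentum $L$ is conserved, and Hamilton's equations give

$$\dot r=u,\qquad \dot\eta=\frac{\mathcal E}{F}+\frac{jB\sin\theta}{\Gamma},\qquad \dot E=\sigma aa',\tag{7}$$

$$\dot u=-G-\beta\dot E.\tag{8}$$

Here $G=\frac12\partial_r(Z^2-\mathcal E^2)$, evaluated at fixed $a,E,L,K$. The last term in (8) comes from the dependence of $T$ on $r$. With $k=K/a^2$,

$$G=\frac{a^2}{2}\left[F'\,\frac{r^2+k}{\Gamma}+\frac{2r(j^2-k)F}{\Gamma^2}\right]-\frac{2jLr\,\mathcal E}{\Gamma^2}.\tag{9}$$

The contributions of $\dot\theta$ and $\dot p_\theta$ to $\dot K$ cancel, leaving

$$dK=2j(jE\sin^2\theta-L)\,dE+2j^2a\cos^2\theta\,da.\tag{10}$$

### 3.2. Estimates on the motion

In all three classes $\beta^2\le1-F$, so

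$$\sigma\,\mathbf g_K^{-1}(dT,dT)=\frac{\beta^2-1}{F}+1-\sigma\le-\sigma .$$

The reverse Cauchy–Schwarz inequality then gives $\dot T\ge\sigma a$. Also, $\lambda\,dT\pm dr$ is timelike for all $\lambda\ge5$, because $\sigma$ times its squared norm is at most $-\lambda^2/2+2\lambda+1$. Hence

$$\dot T\ge\sigma a,\qquad d\tau\le dt,\qquad |dr/dT|\le5.\tag{11}$$

Next, $|B|\le\sqrt K\le\mathcal E\sqrt{\Gamma/F}$ and $|j|\sqrt{F/\Gamma}\le|j|r/\Gamma\le1/2$. Equation (7) therefore implies

$$\frac{\mathcal E}{2F}\le\dot\eta\le\frac{3\mathcal E}{2F},\qquad \left|\frac{dr_*}{d\eta}\right|\le\frac{2|u|}{\mathcal E}\le2.\tag{12}$$

Below, $c$ and $C$ denote positive constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. We define

$$S=m+\int_{T_0}^{T}\frac{dT}{a}=m+\int_{t_0}^t\frac{dt}{a^2}.$$

**Lemma 2.** *The following hold along a timelike geodesic.*

1. *Both $E$ and $a-E$ are nondecreasing.*
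2. *We have $|E|\le a+C$ and $0\le K\le j^2a^2+Ca$. Consequently $\mathcal E,|u|,|B|\le Ca$, and $Z^2\asymp Fa^2$.*
3. *We have $|G|\le Ca^2/r^2$. Once $a$ is large enough, $G\ge ca^2/r^2$ at every radius.*
4. *Wherever $r\ge r_1>r_+$, we have $\dot T\asymp a$, $ds\asymp dS$ and $dE\asymp da$.*

*The constants depend only on $m$, $j$, $r_1$ and upper bounds for the initial values of $|E|$, $|L|$ and $K$.*

*Proof.* By (7) and (11), $0\le\dot E=\sigma aa'\le a'\dot T=\dot a$. This proves item 1 and the bound on $E$. Inserting these in (10) gives

$$dK\le2j^2a(\sin^2\theta+\cos^2\theta)\,da+C\,da,$$

which integrates to the bound on $K$. The rest of item 2 follows from (6).

We now know that $0\le k\le j^2+C/a$. Equation (9) yields the upper bound on $|G|$, and also

$$G\ge\tfrac14a^2F'-Ca/r^3 .$$

Since $F'\ge c/r^2$, item 3 follows.

For $r\ge r_1$, item 2 gives $\dot T=\dot\eta+\beta u/F\le Ca$. Together with (7) and (11), this proves item 4. ∎

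Thus $K$ need not be conserved, but it grows too slowly to maintain a centrifugal barrier.

For $j=0$ the threshold is explicit. In that case $K$ is the constant squared angular momentum, and

$$G=\frac{ma^2}{r^2}-\frac{K(r-3m)}{r^4}\ge\frac1{r^2}\left(ma^2-\frac{K}{12m}\right).$$

The radius $r$ has no local minimum after $12m^2a^2$ exceeds $K$.

## 4. The fate of massive particles

Consider a timelike geodesic that is future inextendible in the exterior. We call it *captured* if $r\to r_+$, *escaping* if $r\to\infty$, and *confined* if $r$ stays in a compact subset of $(r_+,\infty)$. It *freezes* if $a\to\infty$ along it and $r$ converges to a point of $(r_+,\infty)$.

The outcome depends on four integrals, each taken over the whole future:

$$N=\int\frac{t\,dt}{a^2},\qquad J=\int\frac{dt}{S^2},\qquad J_C=\int\frac{da}{\sqrt S},\qquad I=\int a^2e^{-2\kappa T}dT.\tag{13}$$

**Theorem 3.** *Every timelike geodesic of (5) is captured, escaping or confined. Confined geodesics are future complete. Moreover:*

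**(a)** *If $a$ is bounded, a nonempty open set of initial data gives confined geodesics.*

**(b)** *If $a$ is unbounded, $r$ is eventually monotonic on every geodesic, and every confined geodesic freezes. In the Thakurta class, all geodesics freeze if $N<\infty$, and none does if $N=\infty$. In the other two classes, freezing geodesics exist if and only if $T_\infty<\infty$.*

**(c)** *Escaping geodesics exist if and only if $J<\infty$ in the Thakurta and Sultana–Dyer classes, and if and only if $J_C<\infty$ in the Culetu class. When they exist, they include a nonempty open set of initial data.*

**(d)** *In the Thakurta class, capture takes finite proper time if and only if $I<\infty$. In the other two classes, if $T_\infty=\infty$, every captured geodesic reaches $r_+$ at finite $T$ and in finite proper time.*

Let $T_*\le T_\infty$ be the limit of $T$ along the geodesic. If $T_*<T_\infty$, then $r$ has a finite limit by (11). This limit must be $r_+$. Otherwise the position, the momentum and $s$ would stay in compact sets, and the geodesic could be extended.

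Hence $T_*=T_\infty$ for every geodesic that is not captured. By (12), the same holds for all geodesics in the Thakurta class. On a confined geodesic, item 4 of Lemma 2 gives $d\tau\asymp dt$, which proves completeness.

### 4.1. Geodesics along which $a$ stays bounded

In this case $E$ and $K$ are bounded. Since $\mathcal E\le|u|+C\sqrt F$, equation (9) gives $G\ge c-C|u|$ in some interval $r_+<r<r_++\delta$.

If $\liminf r=r_+$, there is a moment in this interval at which $u<0$. By (8), $u$ stays below a negative constant from then on. The particle is captured monotonically, in finite $s$ and hence in finite proper time.

Suppose next that $r$ is unbounded but does not tend to infinity. Then there are turning points at arbitrarily large radii. At such a point,

$$E=\frac{jL}{\Gamma}+Z=a\left(1-\frac mr\right)+O(r^{-2})<a .$$

By Lemma 2, $a-E$ stays above a positive constant afterwards. But $E\ge jL/\Gamma+Z\ge a-C/r$ everywhere, so $r$ is bounded, a contradiction. This proves the three alternatives for these geodesics.

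To prove (a), let $a_\infty=\sup a$ and take initial data with

$$r>4m,\qquad 0<E<a,\qquad |L|>10\,m\,a_\infty.\tag{14}$$

These conditions are open, and they are satisfied at equatorial turning points of large radius. As above, $r$ remains bounded. Also $0<E<a_\infty$ throughout the motion.

If the particle reached $r=4m$, then (6) would give $\Gamma E-jL\ge\sqrt{F\Gamma}\,(|L|-|j|E)$, and so

$$\left(\sqrt{F\Gamma}-|j|\right)|L|\le\left(\Gamma+|j|\sqrt{F\Gamma}\right)E .$$

At that radius $F\Gamma=8m^2+j^2$. The coefficient on the left exceeds $2m$, and the one on the right is less than $20m^2$. This contradicts (14), so the geodesic is confined.

### 4.2. Geodesics along which $a$ diverges

By (8) and Lemma 2, eventually

$$\dot u\le-ca^2/r^2<0.\tag{15}$$

Thus $u$ changes sign at most once more, and $r$ tends monotonically to a limit in $[r_+,\infty]$. Together with Section 4.1, this proves the three alternatives and the first sentence of (b).

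Suppose that the geodesic freezes. Then $\dot T\asymp a$, so (15) gives $du/dT\le-ca$. Hence $u\le-ct$ at late times, and $dr/dT\le-ct/a$. Convergence of $r$ requires

$$\int\frac ta\,dT=N<\infty .$$

In the Sultana–Dyer and Culetu classes, $\beta\ge c$ on a freezing geodesic. Equation (8) gives $du\le-c\,da$. Eventually $u\le-ca$ and $dr/dT\le-c$, which forces $T_\infty<\infty$. Conversely, if $T_\infty<\infty$, then (11) shows that every geodesic starting at $r>r_++5(T_\infty-T_0)$ freezes.

It remains to treat the Thakurta class with $N<\infty$. Since $a$ is nondecreasing,

$$\frac{3t^2}{8a(t)^2}\le\int_{t/2}^t\frac{t'\,dt'}{a(t')^2}\longrightarrow0,$$

so $t/a\to0$. Put $Y=u/\sqrt F$. From (8), (12) and Lemma 2,

$$\dot Y=-\frac{G+F'Y^2/2}{\sqrt F},\qquad \dot\eta\ge c\,\frac{\sqrt{a^2+Y^2}}{\sqrt F}.$$

Therefore $|dY/dt|\le C(1+|Y|/a)$.

Choose a time after which $Ct/a\le1/2$. Then choose $\Lambda>2C$ such that $|Y|<\Lambda t$ at that time. This inequality persists, because at a first point of equality we would have $|dY/dt|\le C+\Lambda/2<\Lambda$.

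Equation (12) now gives $|dr_*/d\eta|\le C|Y|/a\le Ct/a$. The right side is integrable in $\eta$, so $r_*$ converges and the geodesic freezes. This completes (b).

### 4.3. Escape

The argument follows the classical integral test for positive solutions of singular equations $y''+\varphi(x)y^{-\lambda}=0$; see, for example, [16].

*Necessity.* If $a$ is bounded, then $S\asymp t$, and both $J$ and $J_C$ converge. So suppose that $a$ is unbounded and that the geodesic escapes.

Eventually $u$ is positive and decreasing. Since $ds\asymp dS$, we get $r\le CS$. Integrate (8) from a late point where $u=u_1$. Because $\beta$ is nonincreasing,

$$u_1\ge c\int\frac{a^2\,dS}{S^2}+c\int\beta(CS)\,da .$$

The first integral is a tail of $J$. In the Culetu class $\beta\ge\sqrt{m/r}$, so the second controls a tail of $J_C$.

*Sufficiency.* We need two facts about the integrals.

First, suppose that $J<\infty$. Then $S\to\infty$, and monotonicity of $a$ gives $a(T)/S(T)\le\int_{S(T)}^\infty aS^{-2}dS$. Integrating by parts and using $a\ge1$,

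$$\int\frac{da}{S}\le\int\frac{a\,dS}{S^2}\le J.\tag{16}$$

Second, suppose that $J_C<\infty$. The identity

$$\frac a{\sqrt S}+\frac12\int_{T_0}^T\frac{a\,dS}{S^{3/2}}=\frac1{\sqrt m}+\int_{T_0}^T\frac{da}{\sqrt S}$$

shows that both terms on its left are bounded. Hence $J=\int(aS^{-1/2})(aS^{-3/2})\,dS<\infty$.

Now take data at $T_0$ with $r=r_0>3m$, $1<u<2$, $|L|<m$ and $K<m^2$. These conditions are open, and they hold for suitable motion along the axis, where initially $K=j^2$. The constants in Lemma 2 can be chosen independently of $r_0$.

As long as $u\ge1/2$, we have $r\ge r_0+c(S-m)$. By (8), the total decrease of $u$ during this period is at most

$$C\int\frac{a^2\,dS}{[r_0+c(S-m)]^2}+\int\beta\big(r_0+c(S-m)\big)\,da.\tag{17}$$

We have $\beta\le2m/r$ in the Sultana–Dyer class and $\beta\le\sqrt{2m/r}$ in the Culetu class. Under the hypothesis of (c), the two facts above and dominated convergence show that (17) tends to zero as $r_0\to\infty$.

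For large $r_0$ it is less than $1/2$, so $u>1/2$ forever. Since $S\to\infty$, the particle escapes. This proves (c).

### 4.4. Duration of capture

Near the end of a captured geodesic $u<0$, and (6) gives

$$0\le\mathcal E-|u|\le\frac{Z^2}{2|u|}.\tag{18}$$

*Sultana–Dyer and Culetu classes.* Here $1-\beta\le F$. With $y=|u|/a$, equations (7) and (18) yield

$$|u|\,\dot T\le a^2\left[\frac{r^2+k}{2\Gamma}+y^2+Cy\right].\tag{19}$$

We claim that $y$ is bounded away from zero at late times. If $a$ stays bounded, this was shown in Section 4.1. If $a\to\infty$, then eventually $G>0$, and (8) gives

$$\frac{d\ln y}{ds}\ge\frac{a'}{a|u|}\left(\beta\sigma a^2-|u|\dot T\right).$$

Along the geodesic,

$$\limsup\frac{r^2+k}{2\Gamma}\le\frac12<\frac{r_+^2}{r_+^2+j^2}\le\liminf\beta\sigma .$$

By (19), $y$ is therefore nondecreasing whenever it lies below some fixed $y_0>0$. This proves the claim.

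Equation (19) now gives $\dot T\le C|u|=C|\dot r|$, so $T_*<\infty$. When $T_\infty=\infty$, the inequality $d\tau\le dt$ shows that the proper time is finite too.

*Thakurta class.* By (12), capture requires $T_\infty=\infty$. If $a$ is bounded, then $I<\infty$, and the proper time is finite by Section 4.1. So let $a\to\infty$.

Near $r_+$ we have $d|u|/ds=G\asymp a^2\asymp d\tau/ds$. The remaining proper time is therefore finite exactly when $|u|$ is bounded. Introduce the advanced time $v=\eta+r_*$. It satisfies

$$\dot v=\frac{\mathcal E-|u|}{F}+\frac{jB\sin\theta}{\Gamma},\qquad F\asymp e^{2\kappa r_*}=e^{2\kappa v}e^{-2\kappa\eta}.\tag{20}$$

Suppose that $I<\infty$. Equation (9) gives $G=(\kappa+o(1))Z^2/F$. The last term of $\kappa\dot v$ is $O(a)$. By the arithmetic–geometric mean inequality, it is at most $G/(8|u|)+C|u|$. Using (18), we obtain at late times

$$\kappa\dot v\le\frac34\frac{G}{|u|}+C|u|=\frac34\frac{d\ln|u|}{ds}+C|\dot r| .$$

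Thus $e^{2\kappa v}\le C|u|^{3/2}$. By (12) and (20),

$$\frac{d|u|}{d\eta}\le\frac{Ca^2F}{|u|}\le C|u|^{1/2}a^2e^{-2\kappa\eta}.$$

Integration shows that $|u|$ is bounded.

Conversely, suppose that the proper time is finite. Then $|u|$ is bounded and $\int a\,ds\le\int a^2ds<\infty$. By (20), $v$ is bounded below. Hence $a\sqrt F\ge cz$, where $z=ae^{-\kappa\eta}$. Since $\mathcal E\le C(1+a\sqrt F)$, equation (12) gives

$$\frac{d|u|}{d\eta}\ge\frac{c\,a^2F}{1+a\sqrt F}\ge\frac{c\,z^2}{1+z}.$$

The right side must be integrable. Monotonicity of $a$ implies $z(\eta+\delta)\ge e^{-\kappa\delta}z(\eta)$ for $\delta\ge0$, so integrability forces $z\to0$. Therefore $I=\int z^2d\eta<\infty$. This completes the proof of Theorem 3. ∎

For $j=0$, Mello et al. [8] found that the same integral $I$ controls the affine length of ingoing radial light rays. Part (d) extends their criterion to every captured massive particle, with arbitrary angular momentum and with rotation.

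## 5. Geodesics in particular cosmological models

Let $H=d\ln a/dt>0$. Let $w(t)=p/\rho$ describe the asymptotic flat Friedmann universe, so that $d(1/H)/dt=\frac32(1+w)$.

**Corollary 4.** *If $-1/3\le w(t)\le5/3$, every timelike geodesic is captured, in all three classes and for every $|j|<m$. The proper time is finite in the Sultana–Dyer and Culetu classes. It is also finite in the Thakurta class if $\inf w>-1/3$.*

*Proof.* The Friedmann equation gives $ct^{1/4}\le a\le Ct$. Thus $a$ is unbounded and $N=T_\infty=\infty$. Also $S\le Ct^{1/2}$, so $J=\infty$, and hence $J_C=\infty$ by Section 4.3. Theorem 3 leaves only capture.

If $\inf w>-1/3$, then $a\le Ct^n$ for some $n<1$. It follows that $T\ge ct^{1-n}$ at late times, and $I<\infty$. ∎

The hypothesis covers every background with $\rho>0$ that obeys the strong and dominant energy conditions. Null geodesics are those of Kerr, so light still reaches infinity. In the dust-dominated Thakurta spacetime, for example, every timelike geodesic is future incomplete although outgoing light escapes.

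For constant $w>-1$, we have $a\propto t^n$ with $n=2/[3(1+w)]$. Each of $N$ and $T_\infty$ is finite exactly when $n>1$. Each of $J$ and $J_C$ is finite exactly when $n<1/4$. Both endpoints in Corollary 4 are therefore sharp:

| Background | Thakurta | Sultana–Dyer and Culetu |
|---|---|---|
| $-1<w<-1/3$, or ΛCDM | all freeze | some freeze, none escapes |
| $-1/3\le w\le5/3$ | all are captured | all are captured |
| $w>5/3$ | some escape, the rest are captured | some escape, the rest are captured |

Freezing is not determined by the conformal diagram. If $a\propto t\ln t$ at late times, then $T_\infty=\infty$ but $N<\infty$. In the Thakurta class, ingoing radial light then tends to $r_+$, while every free massive particle freezes outside it.

We can now compare with the two models of [4], for which $\beta=j=0$.

*The ΛCDM scale factor.* The Newtonian analysis suggested that orbiting particles end in the central object. In the exact theory, every particle freezes at some $r_\infty>2m$, lives for infinite proper time, and has areal radius $R\sim r_\infty a(t)\to\infty$. That $r=2m$ cannot be reached in this model already follows from the causal analysis in [8]. The contraction found in [4] is a transient stage. Its assumption $RH\ll1$ eventually fails on every orbit, because $R>2ma$.

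*The scale factor $a\propto\tanh^{2/3}$.* Here $a$ is bounded, and every orbit satisfying (14) is confined forever. The two models have similar Newtonian evolution at first, but different final states.

## 6. Conclusions

We have found all generalized McVittie spacetimes with a circular photon orbit, and determined the possible futures of free massive particles in the three conformal Kerr families.

Orbits that oscillate in $r$ forever require a bounded scale factor. For an unbounded one, the centrifugal barrier disappears and the comoving radius becomes monotonic. The integrals (13), together with $T_\infty$, then decide which outcomes occur. The criteria for freezing and escape do not involve the spin, which enters the criterion for the duration of capture only through $\kappa$.

These results concern the metrics as given, whose matter sources can violate energy conditions at late times [9]. They also identify an obstacle to using these metrics for isolated black holes over unlimited times. In a dust or radiation universe, no free massive particle, however distant or fast, avoids capture.
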